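\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\newtheorem{claim}[master]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[master]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ur}{\mathbb{U}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Gur}{\mathbb{G}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Coordinates for universal structures]{Coordinates for the universal structures on the Urysohn and Gurarij spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
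We obtain Doucha's universal and homogeneous relations, retractions and Lipschitz maps on the Urysohn space, and his universal subspace and projection on the Gurarij space, from one explicit construction of a space of sequences. The proof needs no amalgamation, no rational approximation and no Fra\"\i ss\'e theorem. Two of the original assertions are false without an additional hypothesis. For each we give the necessary and sufficient one.
\end{abstract}
\maketitle

\section*{Introduction}
The Urysohn space $\Ur$ (\cite{Ury}) is the only Polish metric space that realizes all one-point metric extensions of its finite subsets. The Gurarij space $\Gur$ (\cite{Gu}) is its counterpart among separable Banach spaces. Doucha showed in \cite{Do} that both spaces can carry further structure without losing universality and homogeneity. For each of six kinds of structure he amalgamates a countable class of rational objects, takes the Fra\"\i ss\'e limit, approximates real extensions by rational ones, and carries the extension property over to the completion. The recent study \cite{BGP} of his retraction also works with amalgams and rational approximations. One can use instead the metric Fra\"\i ss\'e theories of Ben Yaacov \cite{BY} and Kubi\'s \cite{Ku2}. Then, on top of the general theory, one has to check its axioms for each class, turn approximate extensions into exact ones, and identify the underlying space.

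Here we write the universal objects down. Their points are limits of sequences in which, from some place on, each term is a prescribed function of the earlier ones. The structure is defined coordinate by coordinate. For instance, the universal Lipschitz map is the zeroth coordinate, and both the universal retraction and the universal projection act on each coordinate by $(a,b,c)\mapsto(b,b,0)$. To embed something into such a space it is enough to choose finitely many coordinate functions. A single short lemma (Lemma \ref{main}) says how to do so in all six cases. After that we only have to extend real-valued functions, by McShane's formula or by the Hahn--Banach theorem.

Several ingredients come from earlier work. For normed spaces with no further structure, our spaces are those given by the representing matrices of Lazar and Lindenstrauss \cite{LL}, and the description of $\Gur$ by a density condition on such a matrix goes back to them and to Lusky \cite{Lu}. The closest work is that of Lupini \cite{Lup}, who builds Fra\"\i ss\'e limits in functional analysis out of injective objects, among them universal operators as in \cite{GaKu} and \cite{CGK}. Our limit arguments are the usual ones, due to Urysohn in the metric case and to Kubi\'s and Solecki \cite{KuSo} in the linear case. What we add is the nonlinear form of representing matrices, the test structures of Definition \ref{test}, and Lemma \ref{main} with its variable error term.

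In outline, we prove the following. A metric space is \emph{finitely hyperconvex} if finitely many closed balls with centres $z_i$ and radii $\rho_i$ have a common point whenever $d(z_i,z_j)\leq\rho_i+\rho_j$ for all $i,j$.
\begin{thm}\label{A}
Each of the following exists in a universal and ultrahomogeneous version:
\begin{itemize}
\item a finite family of closed relations on $\Ur$ of given arities,
\item a $1$-Lipschitz retraction of $\Ur$ onto a copy of $\Ur$,
\item a closed subset of $\Ur\times K$, for a given compact metric space $K$,
\item an $L$-Lipschitz map into a given Polish metric space $Z$. Its domain is $\Ur$ if and only if $Z$ is finitely hyperconvex. If $Z$ is a Banach space, its linearization is a universal operator.
\end{itemize}
\end{thm}
\begin{thm}\label{B}
Each of the following exists in a universal and almost homogeneous version:
\begin{itemize}
\item a closed subspace of $\Gur$,
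\item a norm one projection of $\Gur$ onto a copy of $\Gur$.
\end{itemize}
\end{thm}
These are the two main theorems of \cite{Do}, with two corrections that cannot be avoided. First, \cite{Do} asserts that the Lipschitz map has domain $\Ur$ for every $Z$. This fails for $Z=\{0,1\}$, because $\Ur$ is connected. Second, the precise form of homogeneity for the projection admits in \cite{Do} some seminorms that no projection can realize (see Remark \ref{remproj}). We prove both assertions in all the cases in which they are true.

\section{Preliminaries}
Vector spaces are real. Tuples of arguments of a function are compared in the sum metric $d(\vec x,\vec y)=\sum_j d(x_j,y_j)$, and so are points of $X\times K$. The products in Definition \ref{space} carry the maximum metric. We write $t^+=\max\{t,0\}$.

\begin{defin}
A \emph{structure} is an object of one of five types.
\begin{itemize}
\item (Rel) A metric space $X$ with $1$-Lipschitz functions $p_i:X^{n_i}\to[0,\infty)$, $i\leq m$. The arities are fixed. For $m=0$ we get plain metric spaces.
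\item (Ret) A metric space $X$ with a $1$-Lipschitz retraction $r$ and a $1$-Lipschitz function $p:X\to[0,\infty)$ such that
\begin{equation}\label{compat}
p(rx)=0\quad\text{and}\quad d(x,rx)\leq 2p(x)\quad\text{for all }x.
\end{equation}
\item (Norm) A plain normed space.
\item (Sub) A normed space with a seminorm $p\leq\|\cdot\|$.
\item (Proj) A structure of type (Sub) with a linear projection $r$ of norm at most $1$ that satisfies \eqref{compat}.
\end{itemize}
We call $p$ and the $p_i$ \emph{predicates}. A \emph{morphism} is a $1$-Lipschitz map that does not increase the predicates, commutes with $r$, and is linear in the last three types. An \emph{embedding} is a morphism that preserves distances and predicates. Substructures are closed under $r$ and under the linear operations.
\end{defin}
Every $1$-Lipschitz retraction satisfies \eqref{compat} with $p=\dist(\cdot,r[X])$, since for $y\in r[X]$ we have $d(x,rx)\leq d(x,y)+d(ry,rx)\leq 2d(x,y)$.

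\begin{defin}\label{test}
Each type has a \emph{test structure} $T$, which is a power of $\Rea$ with the maximum norm. We list these together with the morphisms $X\to T$. The letters $u,v,v_{ij}$ stand for $1$-Lipschitz real functions on $X$, linear in the linear types.
\begin{itemize}
\item (Rel) The points of $T$ are the vectors $t=(t_0,(t_{ij})_{i\leq m,\,j\leq n_i})$, and $p_i(t^1,\ldots,t^{n_i})=(\sum_j t^j_{ij})^+$. The morphisms are the maps $(u,(v_{ij}))$ with $\sum_j v_{ij}(x_j)\leq p_i(\vec x)$ for all $i$ and $\vec x$.
\item (Norm) $T=\Rea$. The morphisms are the functionals $u$.
\item (Sub) $T=\Rea^2$ and $p(a,c)=|c|$. The morphisms are the maps $(u,v)$ with $|v|\leq p$.
\item (Ret), (Proj) $T=\Rea^3$, with
$$r(a,b,c)=(b,b,0),\qquad p(a,b,c)=\max\{|a-b|/2,\,|c|\}.$$
The morphisms are the maps $(u,u\circ r,v)$ with $|v|\leq p$.
\end{itemize}
\end{defin}
In the last item, a morphism clearly has the stated form. Conversely, such a map is a morphism because \eqref{compat} gives $v\circ r=0$ and $|u-u\circ r|\leq 2p$.

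The zeroth coordinate of our sequences lies in a space $Z$. For plain metric spaces, $Z$ may be any nonempty Polish metric space. In all other cases $Z=\{0\}$, with vanishing predicates.

\begin{defin}\label{space}
Let $T_n=Z\times T^n$, where distances and predicates are maxima over the coordinates and $r$ acts coordinatewise. Suppose we are given morphisms $f_k:T_{k-1}\to T$ for $k\geq1$, called \emph{rules}. Put
$$U_n=\{x\in Z\times T\times T\times\cdots:\ x_k=f_k(x_0,\ldots,x_{k-1})\text{ for all }k>n\},$$
and let $U$ be the set of uniform limits of elements of $U_0\cup U_1\cup\cdots$. Distances and predicates on $U$ are suprema over the coordinates, and $r$ acts coordinatewise.
\end{defin}
Each map $x\mapsto(x,f_k(x))$ is an embedding of $T_{k-1}$ into $T_k$. So truncation is an isomorphism of $U_n$ onto $T_n$, and $U$ is a complete separable structure, the completion of the increasing union of the $U_n$. The coordinate maps $e_k(x)=x_k$ are morphisms.

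We say that the rules are \emph{rich} if for every morphism $h:U\to T$, every compact $C\subseteq U$ and every $\delta>0$ there are infinitely many $k$ such that $e_k$ is within $\delta$ of $h$ on $C$.

\begin{fact}\label{basic}
\begin{enumerate}[\rm(a)]
\item Rich rules exist.
\item Every predicate of $U$ is the distance from its zero set.
\item Let $Z=\{0\}$. If the rules are rich, then the plain metric, resp.\ normed, space underlying $U$ is also given by rich rules.
\end{enumerate}
\end{fact}
\begin{proof}
(a) The morphisms $T_n\to T$ are $1$-Lipschitz maps between separable spaces, so they have a countable subset $D_n$ that is dense for pointwise convergence. Choose the rules so that each member of each $D_n$, read as a function of $x_0,\ldots,x_n$, equals $f_k$ for infinitely many $k>n$. Given $h$, $C$ and $\delta$, take a finite subset $C'$ of some $U_n$ that comes within $\delta/3$ of every point of $C$. As $U_n\cong T_n$, infinitely many $e_k$ are within $\delta/3$ of $h$ on $C'$. They are within $\delta$ of $h$ on $C$.

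(b) A predicate $p$ is $1$-Lipschitz, so it is at most that distance. In $T$ one can move any $\vec t$ into the zero set by moving only its first entry, by $p(\vec t\,)$. Namely, one lowers $t^1_{i1}$, or replaces $(a,c)$ by $(a,0)$, or replaces $(a,b,c)$ by $(\frac{a+b}2,\frac{a+b}2,0)$. Doing so in each coordinate gives the reverse inequality on $T_n\cong U_n$, and it passes to $U$ by density.

(c) Write out each term $x_k\in T$ as a block of real numbers. The components of the $f_k$ are then real-valued rules defining the same space. They are rich because every $u$ is the first component of a morphism into $T$.
\end{proof}

From now on the rules are rich. The next lemma is the only place where we construct a map into $U$. Let $X,Y$ be structures, $\Gamma\subseteq X\times Y$ and $c:\Gamma\to[0,\infty)$. A morphism $g$ on $X$ and a morphism $h$ on $Y$ with the same target \emph{match} if
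$$d(g(x),h(y))\leq c(x,y)\quad\text{for all }(x,y)\in\Gamma.$$

\begin{lem}\label{main}
Let $B$ be a structure, $\Gamma\subseteq B\times U$ compact and $c:\Gamma\to[0,\infty)$. Suppose that each $e_k$, $k\geq0$, matches a morphism $\gamma_k$ on $B$, and that the morphisms $g_1,\ldots,g_s:B\to T$ match morphisms $h_1,\ldots,h_s:U\to T$. Then for every $\delta>0$ there is a morphism $\psi:B\to U$ that has zeroth coordinate $\gamma_0$, has $g_1,\ldots,g_s$ among its coordinates, and satisfies
$$d(\psi(b),x)\leq c(b,x)+\delta\quad\text{for all }(b,x)\in\Gamma.$$
\end{lem}
\begin{proof}
Let $\eta=\delta/3$ and let $C$ be the projection of $\Gamma$ to $U$. Choose $n$ such that every point of $C$ is at distance less than $\eta$ from $U_n$. Choose distinct $k_1,\ldots,k_s>n$ such that $e_{k_i}$ is within $\eta$ of $h_i$ on $C$. Define the coordinates of $\psi$ by
$$\psi_k=\begin{cases}\gamma_k&\text{if }k\leq n,\\ g_i&\text{if }k=k_i,\\ f_k(\psi_0,\ldots,\psi_{k-1})&\text{otherwise.}\end{cases}$$
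They are morphisms and they eventually follow the rules, so $\psi$ is a morphism into $U$.

Fix $(b,x)\in\Gamma$ and $y\in U_n$ with $d(x,y)\leq\eta$. We claim that $d(\psi_k(b),y_k)\leq c(b,x)+2\eta$ for all $k$. In the first two cases this holds because $\psi_k(b)$ is within $c(b,x)+\eta$ of $x_k$. In the third it follows by induction, since $\psi_k(b)$ and $y_k$ are obtained from the earlier coordinates by the same $1$-Lipschitz map $f_k$. Hence $d(\psi(b),x)\leq c(b,x)+3\eta$.
\end{proof}

\section{The Urysohn space}
This section proves Theorem \ref{A}, so the type is (Rel) or (Ret). Each theorem is followed by a remark giving its exact meaning.

\begin{thm}\label{rel}
For any $n_1,\ldots,n_m\geq1$ there are closed sets $F_i\subseteq\Ur^{n_i}$ such that $(\Ur,F_1,\ldots,F_m)$ is universal and ultrahomogeneous.
\end{thm}
\begin{remark}
Every Polish metric space $X$ with nonempty closed sets $G_i\subseteq X^{n_i}$ has an isometric embedding $\iota$ into $\Ur$ with $\dist(\iota\vec x,F_i)=\dist(\vec x,G_i)$ for all $i$ and $\vec x$. Every isometry between finite subsets of $\Ur$ that preserves the functions $\dist(\cdot,F_i)$ extends to an autoisometry that preserves them. These two properties determine the structure up to isomorphism.
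\end{remark}

This theorem and the next three rest on one lemma. A \emph{structure over $Z$} is a structure $X$ with a morphism $\ell:X\to Z$, and embeddings over $Z$ are required to preserve $\ell$. On $U$ we take $\ell=e_0$. When $Z=\{0\}$, the words `over $Z$' can be ignored.

\begin{lem}\label{ext}
If $A\subseteq B$ are finite structures over $Z$, with $A$ possibly empty, then every embedding $\phi:A\to U$ over $Z$ extends to an embedding $B\to U$ over $Z$.
\end{lem}
Let us first see what it gives.
\begin{cor}\label{conseq}
With {\rm(a)--(c)} understood over $Z$, the following hold.
\begin{enumerate}[\rm(a)]
\item Every separable structure embeds into $U$.
\item Every isomorphism between finite substructures of $U$ extends to an automorphism.
\item A complete separable structure that contains a copy of $U$ and has property {\rm(b)} is isomorphic to $U$.
\item If $Z$ is finitely hyperconvex, in particular if $Z=\{0\}$, then $U$ is isometric to $\Ur$.
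\end{enumerate}
\end{cor}
\begin{proof}
A finite set $A$ lies in a finite substructure, namely $A$ or $A\cup r[A]$. For (a), apply Lemma \ref{ext} along a chain of finite substructures with dense union, and extend by continuity. If two complete separable structures have the extension property of the lemma, then using it alternately in the two directions extends any isomorphism between finite substructures to dense subsets, and so to an isomorphism of the whole structures. This gives (b). A structure as in (c) has the extension property: embed $B$ into it by (a), and correct the position of $A$ by an automorphism. This gives (c).

In (d) we may assume, by Fact \ref{basic}(c), that $U$ is a plain metric space. Let $A\cup\{b\}$ be a metric extension of a finite $A\subseteq U$. The balls in $Z$ with centres $e_0(a)$ and radii $d(a,b)$, $a\in A$, have a common point. Take it as $\ell(b)$ and apply Lemma \ref{ext}.
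\end{proof}

\begin{proof}[Proof of Theorem \ref{rel}]
Take $U$ of type (Rel) with $Z=\{0\}$, and let $F_i$ be the zero set of $p_i$. Then $p_i=\dist(\cdot,F_i)$ by Fact \ref{basic}(b), and Corollary \ref{conseq} gives all the assertions.
\end{proof}

To prove Lemma \ref{ext} we need a supply of matching morphisms. Let $q$ range over the metric $d$ and the predicates. Each $q$ is $1$-Lipschitz for the sum metric.

\begin{claim}\label{transfer}
Let $X,Y$ be structures, $\Gamma\subseteq X\times Y$ finite and nonempty, and $c:\Gamma\to[0,\infty)$. Suppose that
\begin{equation}\label{close}
|q(\vec x)-q(\vec y)|\leq\sum_j c(x_j,y_j)\quad\text{for all $q$ and all }(x_j,y_j)\in\Gamma.
\end{equation}
In type {\rm(Ret)} suppose also that $(rx,ry)\in\Gamma$ and $c(rx,ry)\leq c(x,y)$ whenever $(x,y)\in\Gamma$. Then every morphism $X\to T$ matches a morphism $Y\to T$, and vice versa.
\end{claim}
\begin{proof}
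By symmetry one direction is enough. For a $1$-Lipschitz $w:X\to\Rea$, define a $1$-Lipschitz function on $Y$ by a variant of McShane's formula:
$$w^*(z)=\max_{(x,y)\in\Gamma}\big(w(x)-c(x,y)-d(y,z)\big).$$
Then $|w^*(y')-w(x')|\leq c(x',y')$ for $(x',y')\in\Gamma$. Indeed, at $z=y'$ one of the terms equals $w(x')-c(x',y')$, and by \eqref{close} every term is at most $w(x)-d(x,x')+c(x',y')\leq w(x')+c(x',y')$.

Suppose that $p$ is a predicate and $\sum_j w_j(x_j)\leq p(\vec x)$ for all $\vec x$. Given $\vec z$, let $(x_j,y_j)$ attain the maximum in $w_j^*(z_j)$. By \eqref{close},
$$\sum_j w_j^*(z_j)\leq p(\vec x)-\sum_j c(x_j,y_j)-d(\vec y,\vec z)\leq p(\vec y)-d(\vec y,\vec z)\leq p(\vec z).$$
So in type (Rel), $(u^*,(v_{ij}^*))$ is a morphism matching $(u,(v_{ij}))$. In type (Ret) we get $v^*\leq p$, so $(u^*,u^*\circ r,\max\{v^*,-p\})$ is a morphism. It matches $(u,u\circ r,v)$. For the second component this follows from the assumption on $r$, and for the third from $v=\max\{v,-p\}$ and \eqref{close}.
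\end{proof}

\begin{proof}[Proof of Lemma \ref{ext}]
For each $q$ and each tuple $\vec b$ in $B$ there is a morphism $g:B\to T$ with $q(g\vec b)=q(\vec b)$. According as $q$ is $d$, $p$ or $p_i$, take
$$u=d(\cdot,b_1),\qquad v=p,\qquad\text{or}\qquad v_{ij}=p_i(\vec b)/n_i-d(\cdot,b_j)\quad(j\leq n_i),$$
and let the remaining functions among $u,v,v_{i'j}$ be zero. This gives finitely many morphisms $g_1,\ldots,g_s$. Any morphism $B\to U$ having them among its coordinates is an embedding. So Lemma \ref{main}, with $\Gamma=\emptyset$, $\gamma_0=\ell$ and $\gamma_k=0$ for $k\geq1$, yields some embedding of $B$ into $U$ over $Z$.

Let $\psi$ be any such embedding, and let $\eps>0$ be such that $\psi$ is within $\eps$ of $\phi$ on $A$. Let $N$ be the largest arity of a function $q$. Let $\Gamma$ be the union of the graphs of $\phi$ and $\psi$. Put $c=0$ on the graph of $\phi$ and $c=N\eps$ on the rest of $\Gamma$. If all the pairs in \eqref{close} lie on the graph of $\phi$, its left side is zero. Otherwise its right side is at least $N\eps$, while its left side is $|q(\psi\vec x)-q(\vec y)|\leq N\eps$. Both graphs are invariant under $r$. Hence Claim \ref{transfer} applies. Moreover, $e_0$ matches $\ell$.

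Now Lemma \ref{main} with $\delta=\eps/2$ gives an embedding $\psi'$ over $Z$ that is within $\eps/2$ of $\phi$ on $A$ and within $(N+1)\eps$ of $\psi$ on $B$. Repeating this step produces a Cauchy sequence of embeddings over $Z$. Its limit extends $\phi$.
\end{proof}

\begin{thm}\label{ret}
The space $\Ur$ has a universal and ultrahomogeneous $1$-Lipschitz retraction $R$. Its range $F$ is a proper subset isometric to $\Ur$.
\end{thm}
\begin{remark}
Every Polish metric space $X$ with a $1$-Lipschitz retraction $Q$ has an isometric embedding $\iota$ into $\Ur$ with $R\iota=\iota Q$ and $\dist(\iota x,F)=\dist(x,Q[X])$. Every isometry between finite $R$-invariant sets that commutes with $R$ and preserves $\dist(\cdot,F)$ extends to an autoisometry of the same kind. These properties determine $(\Ur,R)$.
\end{remark}
\begin{proof}
Take $U$ of type (Ret) and $R=r$. By \eqref{compat}, $F$ is the zero set of $p$, so $p=\dist(\cdot,F)$. Apply Corollary \ref{conseq}. Universality shows that $F\neq U$. Lemma \ref{ext} for structures with $r=\id$ and $p=0$ shows that the closed set $F$ is isometric to $\Ur$.
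\end{proof}

\begin{thm}\label{cpt}
For every nonempty compact metric space $K$, the product $\Ur\times K$ has a universal and ultrahomogeneous closed subset $C$.
\end{thm}
\begin{remark}
If $X$ is a Polish metric space and $E\subseteq X\times K$ is closed and nonempty, there is an isometric embedding $\iota:X\to\Ur$ with $\dist((\iota x,k),C)=\dist((x,k),E)$ for all $x,k$. Every isometry between finite subsets of $\Ur$ that preserves $\dist((\cdot,k),C)$ for all $k\in K$ extends to an autoisometry that does the same. These properties determine $(\Ur,C)$. (In \cite{Do} the hypothesis on the finite isometry is written for finitely many $k$, but the conclusion there forces it to hold for all $k$.)
\end{remark}
\begin{proof}
Let $Z$ be the Polish space of $1$-Lipschitz functions $K\to[0,\infty)$ with the supremum metric. It is finitely hyperconvex, a common point of the balls being $\max_i(z_i-\rho_i)^+$. Take the plain metric space $U$ over $Z$, and let $C=\{(x,k):x_0(k)=0\}$.

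The function $(x,k)\mapsto x_0(k)$ is $1$-Lipschitz. If $t=x_0(k)>0$, then Lemma \ref{ext} gives $y\in U$ with $d(x,y)=t$ and $y_0=(x_0-t)^+$, so that $(y,k)\in C$. Hence $C$ is closed and $x_0(k)=\dist((x,k),C)$. Now regard each $(X,E)$ as a space over $Z$ by $\ell(x)=\dist((x,\cdot),E)$, and apply Corollary \ref{conseq}.
\end{proof}

\begin{thm}\label{lip}
For every nonempty Polish metric space $Z$ and every $L>0$ there are a Polish metric space $U$ and a universal and ultrahomogeneous $L$-Lipschitz map $F:U\to Z$. If $Z$ is finitely hyperconvex, then $U$ is isometric to $\Ur$. Otherwise no $L$-Lipschitz map $\Ur\to Z$ is universal.
\end{thm}
\begin{remark}
Every $L$-Lipschitz map from a Polish metric space to $Z$ has the form $F\iota$ for an isometric embedding $\iota$. Every isometry between finite subsets of $U$ that preserves $F$ extends to an autoisometry that preserves $F$. These properties determine $(U,F)$. The obstruction in the last sentence of the theorem is the one in Kubi\'s's description of the retracts of $\Ur$ (\cite{Ku1}).
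\end{remark}
\begin{proof}
After rescaling the metric of $Z$ we have $L=1$. The first two assertions are then Corollary \ref{conseq} for plain metric spaces, with $F=e_0$.

Suppose that $F:\Ur\to Z$ is universal. Then $F\iota=\id_Z$ for some isometric $\iota:Z\to\Ur$. Consider finitely many balls with $d(z_i,z_j)\leq\rho_i+\rho_j$. The function $f=\min_i(\rho_i+d(\iota z_i,\cdot))$ satisfies $|f(x)-f(y)|\leq d(x,y)\leq f(x)+f(y)$. So some $w\in\Ur$ has $d(w,\iota z_i)=f(\iota z_i)\leq\rho_i$ for all $i$, and $F(w)$ lies in all the balls.
\end{proof}

It remains to linearize $F$, and here we follow the argument of \cite{Do}. The Lipschitz-free space $\Free(X)$ of a pointed metric space $X$ contains $X$ as a linearly dense subset. Every Lipschitz map from $X$ to a Banach space that vanishes at the base point extends to an operator on $\Free(X)$ whose norm is the Lipschitz constant. A pointed isometric embedding $\iota$ induces a linear isometric embedding $\hat\iota$ of free spaces. For a Banach space $X$, let $\beta:\Free(X)\to X$ be the operator extending $\id_X$. Godefroy and Kalton \cite{GoKa} proved that $\beta$ has a linear isometric right inverse when $X$ is separable.

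\begin{thm}\label{lin}
Let $Z\neq\{0\}$ be a separable Banach space, let $F:U\to Z$ be as in Theorem \ref{lip}, and choose a base point in $F^{-1}(0)$. The operator $\Phi:\Free(U)\to Z$ extending $F$ has norm $L$. Every operator $\Psi:X\to Z$ of norm at most $L$ on a separable Banach space has the form $\Phi j$ for a linear isometric embedding $j$. If $Z$ is finitely hyperconvex, the domain of $\Phi$ is the Holmes space $\Free(\Ur)$.
\end{thm}
\begin{proof}
Write $\Psi=F\iota$ with $\iota$ isometric. By homogeneity we may assume that $\iota(0)$ is the base point. The operators $\Phi\hat\iota$ and $\Psi\beta$ agree on $X$, hence on $\Free(X)$. So $j=\hat\iota\sigma$ works, where $\sigma$ is a linear isometric right inverse of $\beta$. We have $\|\Phi\|\leq L$, and the case $\Psi=L\cdot\id_Z$ gives equality.
\end{proof}

\section{The Gurarij space}
We turn to Theorem \ref{B}. The type is now (Sub), (Proj) or (Norm). In the last case read $p$ as $0$.
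\begin{defin}
An \emph{$\eps$-morphism} is a linear map $\phi$ that commutes with $r$ and satisfies, for all $x$,
$$\big|\|\phi x\|-\|x\|\big|\leq\eps\|x\|\quad\text{and}\quad|p(\phi x)-p(x)|\leq\eps\,p(x).$$
A complete separable structure $V$ is \emph{almost homogeneous} if for all finite-dimensional structures $E\subseteq F$ and all $\eps>0$, every embedding $E\to V$ extends to an $\eps$-morphism $F\to V$.
\end{defin}
For plain normed spaces this is the defining property of $\Gur$.

\begin{thm}\label{sub}
The space $\Gur$ has a universal and almost homogeneous closed subspace $H$.
\end{thm}
\begin{remark}
The structure $(\Gur,\dist(\cdot,H))$ of type (Sub) is almost homogeneous. Every separable Banach space $X$ with a closed subspace $Y$ has a linear isometric embedding $\phi$ into $\Gur$ with $\dist(\phi x,H)=\dist(x,Y)$.
\end{remark}
\begin{thm}\label{proj}
The space $\Gur$ has a universal and almost homogeneous norm one projection $P$. Its range $H$ is linearly isometric to $\Gur$.
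\end{thm}
\begin{remark}\label{remproj}
The structure $(\Gur,P,\dist(\cdot,H))$ of type (Proj) is almost homogeneous. Every separable Banach space $X$ with a norm one projection $Q$ has a linear isometric embedding $\phi$ into $\Gur$ with $P\phi=\phi Q$ and $\dist(\phi x,H)=\dist(x,Q[X])$.

In \cite{Do}, the $1$-Lipschitz seminorm on $F$ is only required to have kernel $r[F]$. The further condition $\|x-rx\|\leq2p(x)$ from \eqref{compat} is necessary. It holds in $(\Gur,P,\dist(\cdot,H))$ whatever the norm one projection $P$ is, and so it holds in every $F$ that has $\eps$-morphisms into this structure for all $\eps$. It fails, for example, for $F=\Rea$, $r=0$ and $p=|\cdot|/10$.
\end{remark}

For $0\leq\eps<1$, call a morphism $\phi:E\to V$ an \emph{$\eps$-embedding} if $\|\phi x\|\geq(1-\eps)\|x\|$ and $p(\phi x)\geq(1-\eps)p(x)$ for all $x$. Then $(1-\eps)\phi^{-1}$ is an $\eps$-embedding defined on $\phi[E]$.

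\begin{lem}\label{linext}
Let $E\subseteq F$ be finite-dimensional structures, $\phi:E\to U$ an $\eps$-embedding, and $0<\delta<1$. Then there is a $\delta$-embedding $\psi:F\to U$ with $\|\psi|_E-\phi\|\leq\eps+\delta$.
\end{lem}
\begin{proof}
A morphism from a substructure into $T$ extends to the whole structure, by the Hahn--Banach theorem applied to $u$ and $v$. Let $\Gamma$ be the graph of $\phi$ over the unit ball of $E$, and let $c=\eps$. Then $e_k$ matches an extension of $e_k\phi$ to $F$, and any morphism $g:F\to T$ matches an extension of $(1-\eps)g\phi^{-1}$ to $U$.

Take norming functionals $u$ for the points of a finite $\delta$-net in the unit sphere of $F$, and norming functionals $v$ for such a net in the unit sphere of $(F/\ker p,\,p)$. Each of them is a component of a morphism $g_i:F\to T$. A morphism $F\to U$ with all these $g_i$ among its coordinates is a $\delta$-embedding. Apply Lemma \ref{main}.
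\end{proof}

\begin{proof}[Proof of Theorems \ref{sub} and \ref{proj}]
We show that in each linear type $U$ is universal and almost homogeneous.

A separable structure contains a chain $\{0\}=E_1\subseteq E_2\subseteq\cdots$ of finite-dimensional substructures with dense union. Lemma \ref{linext} gives $2^{-n}$-embeddings $\phi_n:E_n\to U$ with $\|\phi_{n+1}|_{E_n}-\phi_n\|\leq2^{1-n}$. Their pointwise limit extends by continuity to an embedding of the whole structure.

Next, let $E\subseteq F$ be finite-dimensional and let $\phi:E\to U$ be an embedding. Let $N$ be the kernel of $p$ in $F$. All norms on $F/N$ are equivalent, so $\dist(\cdot,N)\leq Cp$ for some constant $C\geq1$. Fix a linear projection $\pi$ of $F$ onto $E$ that maps $N$ into $N$ and commutes with $r$. In type (Proj), where $N=r[F]$, project $N$ onto $E\cap N$ and $\ker r$ onto $E\cap\ker r$. In the other types, let $\pi$ vanish on a complement of $E\cap N$ in $N$.

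Lemma \ref{linext} gives a $\delta$-embedding $\psi:F\to U$ with $\|\psi|_E-\phi\|\leq\delta$. Put $D=(\phi-\psi)\pi$. Then $\psi+D$ extends $\phi$ and commutes with $r$. We have $\|D\|\leq\delta\|\pi\|$, and the seminorm $p\circ D$ vanishes on $N$. Therefore
$$p(Dx)\leq\|D\|\,\dist(x,N)\leq\delta C\|\pi\|\,p(x).$$
So $\psi+D$ is a $\delta(1+C\|\pi\|)$-morphism. As $\delta$ is arbitrary, $U$ is almost homogeneous.

By Fact \ref{basic}(c), this also applies to the plain normed space underlying $U$, which is therefore the Gurarij space. Put $H=\ker p$ and, in type (Proj), $P=r$. Then $p=\dist(\cdot,H)$ by Fact \ref{basic}(b). Finally, almost homogeneity for structures with $p=0$ and $r=\id$ says that $H$ is the Gurarij space too. In particular $\|P\|=1$.
\end{proof}

\subsection{Final remarks and problems}
Uniqueness is not part of Theorems \ref{sub} and \ref{proj}, but it follows from Lemma \ref{linext} by the argument of \cite{KuSo}. Let $V$ be almost homogeneous. Then the lemma holds for $V$ in place of $U$. Indeed, given an $\eps$-embedding $\phi:E\to V$, take an embedding $j:\phi[E]\to U$, and apply the lemma to $j\phi$ and $\eta=\delta/3$ to get $\psi$. Extend $j^{-1}$ to an $\eta$-morphism $\theta:j\phi[E]+\psi[F]\to V$. The map $\theta\psi/(1+\eta)$ is a $3\eta$-embedding whose restriction to $E$ is within $\eps+2\eta$ of $\phi$ in norm.

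Now let $\phi_0$ embed a finite-dimensional substructure $E_0\subseteq U$ into $V$, and put $\eps_n=2^{-n}\eps$, where $0<\eps<1$. Applying the lemma repeatedly to $(1-\eps_n)\phi_n^{-1}$, we get $\eps_n$-embeddings $\phi_n$ defined on finite-dimensional substructures $E_n$, lying alternately in $U$ and in $V$, such that
$$E_{n+1}\supseteq\phi_n[E_n],\qquad E_{n+2}\supseteq E_n,\qquad\|\phi_{n+1}\phi_n-\id\|\leq3\eps_n.$$
We can make both chains have dense union. Comparing $\phi_{n+2}$ and $\phi_n$ with $\phi_{n+2}\phi_{n+1}\phi_n$ gives $\|\phi_{n+2}|_{E_n}-\phi_n\|\leq6\eps_n$. So the even and the odd maps converge to mutually inverse isomorphisms, and the restriction of the first to $E_0$ is within $8\eps$ of $\phi_0$. Hence $V\cong U$. Taking $V=U$, we also see that isomorphisms between finite-dimensional substructures of $U$ are approximated by automorphisms.

In Theorem \ref{lin} the domain cannot be the Holmes space for every $Z$, contrary to what is stated in \cite{Do}. A universal operator into $Z$ has a bounded linear right inverse, so $Z$ is isomorphic to a complemented subspace of its domain. The Holmes space has the approximation property (\cite{FW}), and some separable Banach spaces do not (\cite{En}). Finite hyperconvexity of $Z$ is sufficient for a universal operator $\Free(\Ur)\to Z$ to exist, and it is necessary if the operator is to come from a universal Lipschitz map on $\Ur$. We do not know whether it is necessary in general.

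\end{document}
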